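# Droplets of 1/4–BPS geometries

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study which droplets can appear in regular 1/4–BPS bubbling geometries of IIB supergravity. Locally, an analytic wall between droplets is allowed if and only if it is strictly pseudoconvex. Globally, the droplets are free boundaries of a scalar–flat Kähler metric. We solve this free boundary problem completely in the presence of a torus symmetry: there is exactly one configuration for each set of occupation numbers of bosons in a two–dimensional oscillator. For each configuration we prove, without perturbation theory, that the Monge–Ampère equation has a unique solution. It gives an analytic Lorentzian metric without closed timelike curves wherever the symmetry orbits do not degenerate. Smoothness on the degenerate orbits is left open.

## 1. Introduction and summary

The 1/2–BPS states of $\mathcal N=4$ super–Yang–Mills have a complete description in supergravity. Any division of a plane into black and white droplets gives a smooth geometry, and the droplets depict $N$ fermions in phase space [1]. The 1/4–BPS chiral states are counted by $N$ bosons in a two–dimensional oscillator [5], but their geometries are much less understood.

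The local solutions are governed by a Monge–Ampère equation for a Kähler potential $K(z,\bar z,y)$ on $\mathbf C^2$ [2], and the space $y=0$ is again divided into two kinds of regions [3]. Lunin [4] found that regularity requires
$$
y=0:\qquad Z=\tfrac12\ \ (\text{white}),\qquad\text{or}\qquad Z=-\tfrac12,\ \ \partial_a\bar\partial_bK=0\ \ (\text{black}). \tag{1.1}
$$
For the wall $v=0$ between the regions he obtained the restriction
$$
\partial_a\bar\partial_bv+\lambda\,\partial_av\,\bar\partial_bv=g\,\partial_aw\,\bar\partial_b\bar w+O(v),\qquad w\ \text{holomorphic}. \tag{1.2}
$$
He then argued in perturbation theory that every distribution of droplets obeying (1.2) gives a unique regular geometry.

Lin [6] later derived the equations of the small–$y$ expansion, and Jia and Lin [7] studied linearized solutions with several droplets. Perturbative solutions were also given in [8]. The nonlinear smooth examples known to us are those of [1] and the single bubbles of [9].

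We will show that (1.2) is too strong locally and too weak globally, and we will find what replaces it. The central object is the *slice* $F_0=2K|_{y=0}$. Precise definitions are given in section 2.

**Theorem 1.** *In a regular geometry, the boundary of the black region is strictly pseudoconvex. Conversely, every real–analytic strictly pseudoconvex hypersurface is locally the wall of a regular solution. A regular geometry with $AdS_5\times S^5$ asymptotics is determined by its slice, which is scalar–flat outside the droplets.*

Call a slice *toric* if it depends only on $|z_1|$ and $|z_2|$. Each of its droplets carries three five–form fluxes, $N_i>0$ and $n_i=(n_{i,1},n_{i,2})$. We collect them into a *state*
$$
\mu=\sum_iN_i\,\delta_{n_i}, \tag{1.3}
$$
a finite sum over distinct points of the closed quadrant. After flux quantization, this is the list of occupation numbers for $N_i$ bosons in the level $n_i$.

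**Theorem 2.** *For every state $\mu$ there is exactly one toric slice with these fluxes.*

**Theorem 3.** *For every state, the Monge–Ampère equation has a solution which has this slice as its boundary value and differs from the potential of $AdS_5\times S^5$ by a bounded function. For $y>0$, $z_1z_2\neq0$, it is real–analytic, has $|Z|<\frac12$, and has no closed timelike curves. It obeys (1.1) in the integrated form (4.6), and it is unique in the class described in section 4. In particular, any regular toric geometry with fluxes $\mu$ coincides with it.*

No smallness of the fluxes or separation of the droplets is assumed. We do not prove that the metrics of Theorem 3 extend smoothly to $y=0$ or to $z_1z_2=0$, and we control their behavior at infinity only at the level of the potential.

Section 2 derives the regularity conditions, section 3 classifies the toric droplets, and section 4 constructs the geometries. Two technical steps in the proof of Theorem 2 are placed in the appendices.

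## 2. Regularity conditions

### 2.1 Local description

Put $s=y^2$, $F=2K-\frac12(s\log s-s)$, $\chi=Z+\frac12$ and $d^c=\frac i2(\bar\partial-\partial)$. Let $X$ and $Y$ be the squared radii of $S^3$ and $S^1$. The solutions of [2,4] read
$$
\begin{aligned}
g_{10}&=-(X+Y)(dt+\omega)^2+\frac{F_{a\bar b}}{X}dz^ad\bar z^b+\frac{dy^2}{X+Y}+X\,d\Omega_3^2+Y\,d\psi^2,\\
F_5&=\{-d[X^2(dt+\omega)]-s\,d\omega+i\partial\bar\partial F\}\wedge d\Omega_3+\text{dual},\\
XY&=s,\qquad \frac X{X+Y}=\chi=-sF_{ss},\qquad \omega=d^cF_s .
\end{aligned}\tag{2.1}
$$
This is a 1/4–BPS background whenever $F_{a\bar b}>0$, $0<\chi<1$ and
$$
\det F_{a\bar b}=-s^2F_{ss}\,e^{F_s}. \tag{2.2}
$$

We call it *regular* if the metric extends smoothly to $y=0$, with $t$ and $z^a$ remaining good coordinates. Thus $(z,X)$ are coordinates on the space of orbits near $X=0$, and $(z,Y)$ are coordinates near $Y=0$. Both systems are valid near a wall $X=Y=0$.

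It is convenient to define
$$
\rho=e^{-F_s},\qquad u=s/\rho,\qquad \Psi=F-sF_s-s .
$$
Since $s\partial_s\log u=1-\chi>0$, we can use $(z,u)$ as coordinates. Then $\Psi_u=-\rho$, and $\Psi_a|_u=F_a|_s$. Write $\Psi=f+uV$, where $f(z)$ is any pluriharmonic function, and put $\Theta=\rho+u\rho_u$. The chain rule gives
$$
\begin{gathered}
\rho=-\partial_u(uV),\qquad F_{a\bar b}=u\Big(V_{a\bar b}+\frac{\rho_a\rho_{\bar b}}\Theta\Big),\qquad \omega=-\frac{d^c\rho}{\Theta},\\
\chi=\frac{u\rho_u}\Theta,\qquad X=u\sqrt{\rho_u},\qquad Y=\frac{\rho}{\sqrt{\rho_u}} .
\end{gathered}\tag{2.3}
$$
With a hat denoting the matrix of cofactors, equation (2.2) becomes
$$
\Theta\det V_{a\bar b}+\hat V^{a\bar b}\rho_a\rho_{\bar b}=\rho_u. \tag{2.4}
$$

Now substitute (2.3) into (2.1). The terms $(d^c\rho)^2$ cancel, and the remaining terms with $\Theta$ in the denominator combine according to
$$
\frac{(d\rho-\rho_udu)^2}{4\Theta}+\frac{\rho_u\,dy^2}{\Theta}=\frac{d\rho^2}{4\rho}+\rho_u\frac{du^2}{4u}.
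$$
Introducing $\mathbf w\in\mathbf R^4$ with $|\mathbf w|^2=u$ and $\boldsymbol\sigma\in\mathbf R^2$ with $|\boldsymbol\sigma|^2=\rho$, we obtain
$$
\begin{aligned}
g_{10}&=\rho_u^{-1/2}\big[-\Theta\,dt^2+2\,dt\,d^c\rho+V_{a\bar b}\,dz^ad\bar z^b+\rho_u\,d\mathbf w^2+d\boldsymbol\sigma^2\big],\\
F_5&=-d\big[u^2(\rho_u\,dt+d^cV_u)\big]\wedge d\Omega_3+\text{dual}.
\end{aligned}\tag{2.5}
$$
Spacetime is the hypersurface $|\boldsymbol\sigma|^2=\rho(z,|\mathbf w|^2)$. For example, $V=|z|^2+u^{-1}\log(1-u)$ gives $AdS_5\times S^5$.

### 2.2 Shapes of the walls

**Necessity.** Consider a regular geometry. Near $X=0$ its volume form is a constant multiple of
$$
\frac{Y}{\rho\,\alpha}\,X\,dX\,d\Omega_3\,d\psi\,d^4z\,dt,\qquad \alpha=(X+Y)\,\partial_sX=\frac{\langle\nabla s,\nabla X\rangle}{4s}.
$$
Here $s=XY$, $|\nabla X|^2=4X(1+O(X))$, and $\langle\nabla X,\nabla Y\rangle$ is divisible by $XY$. So $\alpha$ is smooth and equals one at $X=0$. It follows that $Y/\rho$ is smooth and positive. The same argument applies near $Y=0$.

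By (2.3), $\rho_u=(\rho/Y)^2$ and $u=XY/\rho$. Hence $(z,u)$ are smooth coordinates up to $y=0$, and in them $\rho$ is smooth with $\rho_u>0$. The black region is $u=0$ and the white region is $\rho=0$.

All terms of (2.5) other than $V_{a\bar b}=\Psi_{a\bar b}/u$ are now smooth. Therefore $\Psi|_{u=0}$ is pluriharmonic, and we take it as $f$. With $\rho_0=\rho|_{u=0}=-V|_{u=0}$, equation (2.4) gives
$$
\rho_u|_{u=0}=\rho_0\det\rho_{0,a\bar b}-\hat\rho_0^{\,a\bar b}\rho_{0,a}\rho_{0,\bar b}. \tag{2.6}
$$
The right–hand side is Fefferman's Monge–Ampère operator [10]. On the wall $\rho_0=0$ it is the Levi form of the region $\rho_0>0$. Since $\rho_u>0$, the wall is strictly pseudoconvex.¹

**Sufficiency.** An analytic strictly pseudoconvex hypersurface has a local analytic defining function $\rho_0$ with $-\rho_0$ strictly plurisubharmonic. Prescribe $V|_{u=0}=-\rho_0$ and write (2.4) as
$$
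-(uV_{uu}+2V_u)=\frac{\rho\det V_{a\bar b}+\hat V^{a\bar b}\rho_a\rho_{\bar b}}{1-u\det V_{a\bar b}} .
$$
In terms of $\nu=\sqrt u$ this has the form
$$
V_{\nu\nu}+\frac3\nu V_\nu=\mathcal G(\nu^2,V,\nu V_\nu,V_a,V_{\bar a},\nu V_{\nu a},\nu V_{\nu\bar a},V_{a\bar b}),
$$
with analytic $\mathcal G$. It has a unique formal solution, which is even in $\nu$.

The recursion for the coefficient of $\nu^{m+2}$ divides by $(m+2)(m+4)$. For the equation without the term $3V_\nu/\nu$ it would divide by the smaller number $(m+2)(m+1)$. The Cauchy–Kovalevskaya majorant of the latter equation therefore majorizes our series, which converges.

For small $u$ we have $V_{a\bar b}>0$, and $\rho_u>0$ by (2.6). On the wall, $d^c\rho$ is a contact form and does not vanish. So (2.5) is an analytic Lorentzian metric with an analytic five–form.

Condition (1.2) demands much more. It implies that the Reeb flow of $d^cv$ preserves $w$, and hence preserves the CR structure of the wall. A generic strictly pseudoconvex hypersurface has no such symmetry [11]. On the other hand, the spherical shells suggested in [6] are excluded, since their inner walls are pseudoconcave.

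¹ In the second embedding of $AdS_5\times S^5$ in section 6.2 of [4], the black region is drawn outside a sphere. In the notation used there, the holomorphic coordinate has modulus $r_1/r^2$ rather than $r_1$, and this places the black region inside the sphere.

### 2.3 The slice $y=0$

In the white region of a regular geometry, $u$ is a smooth positive function of $(z,s)$. Equation (2.2) can be written as
$$
\det F_{a\bar b}=u-s\,\partial_su,\qquad F_s=\log u-\log s .
$$
The $s$–derivative of the first right–hand side vanishes at $s=0$. Thus $F_1=\log u|_{s=0}$ equals $\log\det F_{0,a\bar b}$, and it is harmonic in the metric $F_{0,a\bar b}$. These are equations (2.17) and (2.18) of [6], and they say that this metric is scalar–flat.

Near a wall, integrate $\Psi_u=-\rho$ from $u=0$ to the zero of $\rho$. This gives $F_0=f+\frac12v^2$ on the white side, with $v=-\rho_0/\sqrt{\rho_u}+O(\rho_0^2)$.

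We are led to define a *slice* as a $C^1$ function $F_0$ on $\mathbf C^2$ with finitely many droplets $\mathcal D_i$. These are bounded, smooth, strictly pseudoconvex domains with disjoint closures, and the following conditions hold.

- **(S1)** $F_0$ is pluriharmonic in $\mathcal D_i$. Just outside, $F_0=f+\frac12v^2$, where $f$ is a smooth extension of the inner function and $v$ is a smooth defining function.
- **(S2)** Outside the droplets, $F_0$ is the potential of a smooth scalar–flat Kähler metric.
- **(S3)** $F_0=|z|^2-N\log|z|^2+O(|z|^{-1})$ at infinity, and this expansion can be differentiated.

By $AdS_5\times S^5$ asymptotics we mean (S3), together with
$$
F=|z|^2-s\log s+s-N\log(1+|z|^2+s)+O(1).
$$

**The slice determines the geometry.** Let $F$ and $F'$ be regular solutions with these asymptotics and the same slice. Put $F^\epsilon=F'((1+\epsilon)z,s)+5\epsilon s$. For $F^\epsilon$, the left side of (2.2) is $(1+\epsilon)^4e^{-5\epsilon}<1$ times the right side. So $F-F^\epsilon$ has no maximum at $s>0$. It tends to $-\infty$ at infinity, and at $s=0$ it is at most $C\epsilon$. Hence $F\le F'$, and by symmetry $F=F'$. This completes the proof of Theorem 1.

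**Fluxes.** By (S2), the three–form $dd^cF_0\wedge d^cF_1$ is closed. By (S1) it is smooth up to the walls, where it restricts to $d^cv\wedge dd^cv$. We define
$$
N_i=\frac1{4\pi^2}\oint_{\partial\mathcal D_i}d^cv\wedge dd^cv,\qquad\text{so that}\qquad \sum_iN_i=N. \tag{2.7}
$$
At $\mathbf w=0$ and fixed $t$, the five–form (2.5) restricts to $\pm\frac12d(\rho_u^{-1}d^c\rho\wedge dd^c\rho)\wedge d\psi$. Its flux through the cycle over $\mathcal D_i$ is therefore $4\pi^3N_i$.

## 3. Toric droplets

### 3.1 Uniqueness

A toric slice is a convex function of $x_a=\log|z_a|^2$. On each droplet it is affine, $F_0=n_i\cdot x+\text{const}$. The moment map $p_a=\partial F_0/\partial x_a$ collapses $\mathcal D_i$ to the point $n_i$, and it identifies the white torus orbits with the remaining points of the closed quadrant.

Take a disc at $y=0$ bounded by a $z_a$–circle in $\mathcal D_i$, and fiber $S^3$ over it. The flux through this cycle is $2\pi^2\int dd^cF_0=4\pi^3n_{i,a}$. Thus all the data in (1.3) are five–form fluxes, measured in the same unit.

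Let $U^0(p)$ be the Legendre transform of $F_0$, and let $G^{ab}$ be the inverse of its Hessian. As usual [12], $U^0-\sum p_a\log p_a$ is smooth up to the axes, away from the points $n_i$. Since $\log\det G=F_1+x_1+x_2$, we have
$$
\partial_bG^{ab}=1+j^a,\qquad j^a=G^{ab}\partial_bF_1. \tag{3.1}
$$
The vector $j$ is tangent to the axes. By (S2) and (2.7), it is divergence–free and has flux $N_i$ out of the point $n_i$. This is Abreu's equation with point sources.

We use the convexity underlying that equation [13]. Take two slices with the same state, and let $\phi=U^0-U'^0$. On a large triangle with small discs around the $n_i$ removed,
$$
\int\mathrm{tr}\big[(G-G')D^2\phi\big]\,d^2p=\oint\big[(G-G')^{ab}\partial_b\phi-\phi\,(j-j')^a\big]d\Sigma_a .
$$
The integrand on the left is nonpositive, and it vanishes only where $G=G'$. On the right, the axes do not contribute, and the contribution of infinity vanishes by (S3).

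Near $n_i$ the matrices $G$ and $G'$ are bounded. Continuity and convexity of the potentials give $\int_{|p-n_i|<\delta}|D\phi|=o(\delta)$, so the first boundary term tends to zero along a sequence of radii. The second tends to $\phi(n_i)(N_i-N_i)=0$. Hence $\phi$ is affine, and (S3) makes it zero.

### 3.2 Construction

We use Joyce's linearization of toric scalar–flat metrics, in the form given by Donaldson [14]. Put $r=\sqrt{\det G}$, and let $*$ be the Hodge star of the two–dimensional metric $dx_a\,dp_a$. Then
$$
dp_1=-r*dx_2,\qquad dp_2=r*dx_1,\qquad F_1=2\log r-x_1-x_2. \tag{3.2}
$$
The Laplacian on invariant functions is proportional to $d(r*d\,\cdot\,)$, so (S2) reduces to
$$
d*dr=0,\qquad d(r*dx_a)=0. \tag{3.3}
$$
Define $h$ by $dh=-*dr$. Then the $x_a$ are axisymmetric harmonic functions in the cylindrical coordinates $(h,r)$. The new feature of our problem is that $r$ also vanishes on the walls, so the surface on which (3.3) is solved has holes.

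**Rods.** Walk along the boundary of the quadrant from $p_2=\infty$ through the origin to $p_1=\infty$. Let $h$ increase by half the distance covered, and by $N_i/2$ at each atom of $\mu$ that is met. Put $h=0$ at the middle of the interval spent at the origin, which may have zero length. We call the intervals spent at atoms *gaps*. The rest of the line consists of the *rods* $I_1$, where $p_1=0$, and $I_2$, where $p_2=0$.

**The surface.** Suppose that $\mu$ has $k$ atoms in the open quadrant. Let $\Sigma$ be the upper half of the $\zeta$–plane with $k$ disjoint closed discs removed. Let $r$ be the harmonic function which vanishes on $\partial\Sigma$ and differs from $\mathrm{Im}\,\zeta$ by a bounded function. Normalize $h$ on the real axis by $h(0)=0$, and mark the rods there.

Near $\partial\Sigma$ and at infinity, $h+ir$ is a local conformal coordinate. Choose a conformal metric $g_\Sigma$ which equals $dh^2+dr^2$ in these regions. Then $g_\Sigma+r^2d\varphi^2$ defines a smooth three–manifold with one Euclidean end.

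Let $x_a$ be the Newtonian potential of the rod $I_a$ on this manifold. It is harmonic off $I_a$, and $x_a-2\log r$ is regular on the interior of $I_a$. At infinity we require
$$
x_1-\log(R+h)\to0,\qquad x_2-\log(R-h)\to0,\qquad R=\sqrt{h^2+r^2}.
$$
To construct $x_a$, cut off the flat–space potentials outside a neighborhood of the axis and of infinity. What remains is a Poisson equation with a smooth, compactly supported source, and it has a unique decaying solution.

Define $p_a$ by (3.2), with $p=0$ at $\zeta=0$. It is single–valued, because $dp_a$ vanishes along each circle. On the real axis, $dp_1=2dh$ on $I_2$, $dp_2=-2dh$ on $I_1$, and all other tangential derivatives vanish.

In Appendix A we show that these functions define a toric slice. Its droplets correspond to the gaps and the circles, and $N_i$ is twice the change of $h$ along the gap or circle. The boundary atoms are thus those of $\mu$. We also prove there that
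$$
r\le|z_1z_2|,\qquad r^2\le p_1|z_2|^2,\qquad r^2\le p_2|z_1|^2. \tag{3.4}
$$
In Appendix B we show that the $3k$ parameters of the discs can be chosen to reproduce any $k$ interior atoms. This proves Theorem 2.

### 3.3 Examples

If all atoms lie on the boundary of the quadrant, the slice is elementary. Let $R_c=\sqrt{(h-c)^2+r^2}$. Set $\epsilon_c=1$ at the right end of a rod segment and $\epsilon_c=-1$ at its left end. Then
$$
\begin{aligned}
|z_1|^2&=\prod_{c\in\partial I_1}(R_c+h-c)^{\epsilon_c},&\qquad p_2&=\sum_{c\in\partial I_1}\epsilon_c\,(R_c-h+c),\\
|z_2|^2&=\prod_{c\in\partial I_2}(R_c-h+c)^{-\epsilon_c},&\qquad p_1&=-\sum_{c\in\partial I_2}\epsilon_c\,(R_c+h-c),
\end{aligned}\tag{3.5}
$$
and the walls are the images of the gaps.

The state $N\delta_0$ gives the round ball of $AdS_5\times S^5$. The state $N\delta_{(n,0)}$ gives a solid torus which meets $z_2=0$ in the annulus $n\le|z_1|^2\le n+N$, in agreement with [1]. Atoms on both axes give two families of mutually linked solid tori. Each interior atom gives a droplet with topology $T^2\times D^2$.

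Theorem 2 also shows that the existence and uniqueness statement of [4] cannot hold. Let $\|z\|$ be a torus–invariant norm whose square is smooth and strictly plurisubharmonic for $z\ne0$. Its unit ball satisfies (1.2) with $v=\|z\|^2-1$, $\lambda=-1$ and $w=z_2/z_1$. If this droplet gave a unique regular geometry, that geometry would be toric, with state $N\delta_0$. The ball would then have to be round.

To summarize, although a wall is almost unconstrained locally, the fluxes fix the position and shape of every toric droplet.

## 4. Geometries produced by toric droplets

### 4.1 Barriers and comparison

Write $p=(p_1,p_2,p_3)$ with $p_3=s$, and define
$$
U=\sup_x\,(p_1x_1+p_2x_2-F)=E+W,\qquad E=\sum_{i=1}^3(p_i\log p_i-p_i).
$$
Since $F$ is convex in $x$ and concave in $s$, the function $U$ is convex in the octant. We have $U_3=-F_s$ and $\det D^2U=-F_{ss}/\det D_x^2F$. So (2.2) becomes a real Monge–Ampère equation,
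$$
\mathcal N[W]\equiv\log\det D^2U+U_1+U_2-U_3+2\log s=0. \tag{4.1}
$$
Equivalently, $\mathcal N[W]=\log(p_1p_2s\det D^2U)+W_1+W_2-W_3$. We set $\mathcal N=-\infty$ if $D^2U$ is not positive definite.

A *subsolution* is a continuous function $W$ on the closed octant such that $\mathcal N[\phi]\ge0$ whenever a smooth $\phi$ touches $W$ from above at an interior point [15]. For such $W$, the function $U$ is convex [16].

The slice provides the boundary value $W^0=U^0-E|_{s=0}$ and the function
$$
B=-F_1=\log(p_1p_2\det D^2U^0)+W^0_1+W^0_2 .
$$
It tends to $+\infty$ at the atoms. The inequalities (3.4) say that $B\ge0$ and $B\ge W^0_a$. We need three barriers.

**(i)** With $\tau=p_1+p_2+s$, the vacuum solution is $W_N=(\tau+N)\log(\tau+N)-\tau\log\tau$. By (S3), $|W^0-W_N|\le C_0$ at $s=0$.

**(ii)** If a function depends only on $p_1+s$ and $p_2$, then so does its $\mathcal N$, because
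$$
p_1s\,\det D^2U=(p_1+s)\det D^2\big(U|_{s=0}\big)(p_1+s,p_2). \tag{4.2}
$$
Hence $W^-=W^0(p_1+s,p_2)$ has $\mathcal N[W^-]=B-W^0_1\ge0$ where it is smooth. It cannot be touched from above at its conical points, so it is a subsolution.

**(iii)** The function $W^+=W^0+sB$ has $\mathcal N[W^+]\le0$. Indeed, its Hessian satisfies
$$
s\det D^2U=\det\big[D^2U^0+s(D^2B-DB\otimes DB)\big].
$$
Concavity of $\log\det$ then gives
$$
\mathcal N[W^+]\le s\big[G^{ab}(B_{ab}-B_aB_b)+B_1+B_2\big].
$$
By (3.1), the bracket is $-\partial_aj^a=0$. This is where scalar–flatness enters.

**Comparison lemma.** *Let $W\le o(|p|)$ be a subsolution. Let $W'\ge-o(|p|)$ be lower semicontinuous, possibly taking the value $+\infty$. Where $W'$ is finite, suppose that it is smooth with $\mathcal N[W']\le0$ in the open octant, and that on the side faces*
$$
W'(p+te_a)\le W'(p)+C(p)\,t\qquad(p_a=0,\ s>0,\ a=1,2,\ t\ \text{small}). \tag{4.3}
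$$
*If $W\le W'$ at $s=0$, then $W\le W'$ everywhere.*

*Proof.* Consider
$$
U(p+\delta e_1+\delta e_2)-U'(p)-\epsilon(p_1+p_2+3s).
$$
It attains its maximum in a compact set independent of $\delta\in(0,1)$. The maximum is not interior, because (4.1) is invariant under these translations and the $\epsilon$ term lowers $\mathcal N[W']$ by $\epsilon$. It is not on a side face with $s>0$, because there $U'$ has inward slope $-\infty$, while the shifted $U$ is locally Lipschitz. So it lies at $s=0$. Now send $\delta\to0$, and then $\epsilon\to0$. ∎

### 4.2 Existence and analyticity

Let $\mathcal S$ be the set of subsolutions with $W\le o(|p|)$ and $W|_{s=0}\le W^0$, and let $W=\sup\mathcal S$. The barriers and the lemma give
$$
W^-\le W\le\min(W_N+C_0,\ W^+). \tag{4.4}
$$
Thus $W=W^0$ at $s=0$, and $|W-W_N|\le C_0$. The function $U$ is finite, convex and lower semicontinuous on a polyhedron, so it is continuous [19]. By Perron's method [15], it solves (4.1) in the viscosity sense.

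The further properties of $W$ follow from its maximality: we form an envelope of $W$ and show that it belongs to $\mathcal S$. The idea of using envelopes in this way comes from [16].

**Monotonicity.** Let $e=e_1-e_3$ and $\tilde W(p)=\max_{0\le t\le s}W(p+te)$. This function is continuous, equals $W^0$ at $s=0$, and is at most $W_N+C_0$.

Let $\phi$ touch $\tilde W$ from above at $p$. If the maximum occurs at $t=0$ or $t=s$, then $\phi$ touches $W$ or $W^-$, so $\mathcal N[\phi]\ge0$. Otherwise $\phi$ has a local minimum at $p$ along $e$, so $D\phi\cdot e=0$ and $D^2\phi(e,e)\ge0$.

Put $A=D^2(E+\phi)(p)$. Let $\pi$ be the projection along $e$ onto the plane through $p$ which is $A$–orthogonal to $e$. Then $\phi\circ\pi$ touches $W$ from above at $p+te$. By (4.2), $\mathcal N[\phi\circ\pi]\ge0$ also holds at $p$.

At $p$, the functions $\phi$ and $\phi\circ\pi$ have the same gradient. The positive matrix $A'=D^2(E+\phi\circ\pi)$ agrees with $A$ on the plane, and $A'(e,e)\le A(e,e)$. Since $A$ is block diagonal, it is positive and $\det A\ge\det A'$. Hence $\mathcal N[\phi]\ge0$.

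We conclude that $\tilde W\in\mathcal S$, so $\tilde W=W$. The same argument applies to $p_2$. Therefore
$$
W(p+te_a)\le W(p+te_3),\qquad t\ge0.
$$
Convexity of $U$ in $s$ now implies (4.3) for $W$. In particular, $U$ has no supporting plane at a point of a side face with $s>0$.

**Interior regularity.** We use Caffarelli's theorems [17]. If $c\le\det D^2U\le C$ locally, with $c>0$, then the contact set of a supporting plane is either a point or has no interior extreme points. A strictly convex solution is $C^{1,\alpha}$, and it is $C^{2,\alpha}$ if the determinant is Hölder continuous.

The contact set at an interior point is compact, because $U$ is superlinear. So it has an extreme point with $s>0$. This point cannot lie on a side face, so it is interior, and the contact set is a single point. Hence $U$ is strictly convex, $C^{2,\alpha}$, and then analytic by elliptic regularity.

For each $s>0$, the map $(p_1,p_2)\mapsto(U_1,U_2)$ is a diffeomorphism onto $\mathbf R^2$. The inverse Legendre transform gives an analytic solution $F$ of (2.2) for $y>0$, $z_1z_2\ne0$, with $F_{a\bar b}>0$ and $\chi>0$. It is continuous on $\mathbf C^2\times[0,\infty)$ and equals $F_0$ at $s=0$.

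The lemma shows that $W$ is unique among continuous solutions which are smooth in the open octant, satisfy (4.3), equal $W^0$ at $s=0$, and are $o(|p|)$. The potential of any regular toric geometry with state $\mu$ is in this class.

### 4.3 Signature of the metric

For (2.1) to be a real metric we still need $\chi<1$. We will prove the stronger statement
$$
W_{ss}<0. \tag{4.5}
$$

Let $\hat W$ be the least majorant of $W$ which is concave in $s$ at fixed $(p_1,p_2)$. It obeys (4.4), and it is continuous because $W$ is continuous and grows like $N\log s$.

Let $\phi$ touch $\hat W$ from above at an interior point with $s=\bar s$. We may assume that $\hat W>W$ there. Then
$$
\bar s=\lambda_1s_1+\lambda_2s_2,\qquad \lambda_1+\lambda_2=1,\qquad 0\le s_1<\bar s<s_2<\infty,
$$
where $\hat W$ is linear on $[s_1,s_2]$ and equals $W$ at both ends. Call its slope $m$. We have $\phi_s=m$ and $\phi_{ss}\ge0$. At an end with $s_i>0$, we have $W_s=m$ and $W_{ss}\le0$.

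For nearby $(p_1,p_2)$ and $\kappa$ near one,
$$
\sum_i\lambda_iW(p_1,p_2,\kappa s_i)\le\phi(p_1,p_2,\kappa\bar s),
$$
with equality at the base point. If $s_1=0$, this shows that the base point does not lie over an atom, where $W^0$ is conical. First derivatives give $\phi_a=\sum\lambda_iW_a(s_i)$ for $a=1,2$.

Adding $E$ changes the two sides by functions with equal Hessians in $(p_1,p_2,\kappa)$. Let $S$ denote the Schur complement of the $ss$ entry in $D^2U$, with $S=D^2U^0$ at $s=0$. Minimizing the Hessians over the $\kappa$ direction gives $S[\phi]\ge\sum\lambda_iS(s_i)$. Since
$$
\mathcal N[W]=\log(p_1p_2\det S)+\log(1+sW_{ss})+W_1+W_2-W_s,
$$
concavity of $\log\det$ implies
$$
\mathcal N[\phi]\ge\sum_i\lambda_i\big[\log(p_1p_2\det S)+W_1+W_2-m\big]_{s=s_i}.
$$
For $s_i>0$ the bracket equals $-\log(1+s_iW_{ss})\ge0$. For $s_1=0$ it equals $B-m$, which is nonnegative because $W\le W^+$. So $\hat W\in\mathcal S$, and $W_{ss}\le0$.

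To get a strict inequality, differentiate (4.1) twice in $s$. Let $L=U^{ij}\partial_i\partial_j+\partial_1+\partial_2-\partial_3$ and $A=U_{ss}$. With norms taken in the metric $D^2U$,
$$
LA=|D^2U_s|^2+\frac2{s^2}\ \ge\ \frac{2U^{ij}A_iA_j}{A}-\frac{A_s^2}{A^2}+\frac2{s^2}.
$$
If $A$ is replaced by $1/s$, the last expression equals $L(1/s)$. Thus $q=1/s-A\ge0$ locally satisfies $Lq\le C(q+|Dq|)$. By the strong maximum principle, $q$ is either positive or identically zero. The second option contradicts the logarithmic growth of $W$, and this proves (4.5).

The Legendre transform gives
$$
1+sW_{ss}=\chi+s\,F^{a\bar b}F_{sa}F_{s\bar b},
$$
so $\chi<1$. Moreover, (2.3) implies
$$
uV_{a\bar b}=F_{a\bar b}-\frac{s}{1-\chi}F_{sa}F_{s\bar b},
$$
which is positive by (4.5). The surfaces of constant $t$ in (2.5) are then spacelike, so there are no closed timelike curves.

### 4.4 Boundary conditions

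The conditions (1.1) hold in the following form, for $z_1z_2\neq0$:
$$
\text{white:}\ \ \int_0\Big(\tfrac12-Z\Big)\frac{dy}y<\infty,\qquad \text{black:}\ \ \int_0\Big(\tfrac12+Z\Big)\frac{dy}y<\infty. \tag{4.6}
$$
Since $s\partial_s\log u=1-\chi$ and $s\partial_s\log\rho=\chi$, these say that $u$ and $\rho$, respectively, have positive limits at $y=0$.

At a white point, $W\le W^+$ gives $F\ge F_0-s\log s+s-sB$. The function $\log u=F_s+\log s$ increases with $s$, so it is at least $-B$. This is the first condition.

For the second, take a disc $|x-x_0|<\epsilon$ inside a droplet, where $F_0$ is affine. For $0\le s\le1$ put
$$
F^+=F_0+s\big[C-4\log(\epsilon^2-|x-x_0|^2)\big]-s^2 .
$$
For large $C$, the left side of (2.2) evaluated on $F^+$ is smaller than the right side, and $F^+\ge F$ on the boundary of this cylinder. As in section 2.3, it follows that $F\le F^+$. Concavity in $s$ then bounds $F_s=-\log\rho$ from above. This completes the proof of Theorem 3.

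## 5. Discussion

In the 1/2–BPS case the droplets are free data. We have seen that in the 1/4–BPS case they are part of the solution, and that the problem separates into two steps: a four–dimensional free boundary problem for the slice, followed by a Dirichlet problem in the bulk. With a torus symmetry the first step linearizes, which partly realizes the hope for a hidden linear structure expressed in [4]. The labels of its solutions are the occupation numbers expected from field theory.

The main open question is the smoothness of the solutions of Theorem 3 on the degenerate orbits. Their slices satisfy the necessary conditions of section 2, and Theorem 1 shows that their walls present no local obstruction. A boundary regularity theorem for (4.1) is still needed. It would also be interesting to classify slices without a torus symmetry, where the pluriharmonic functions on the droplets should play the role of the levels $n_i$.

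## Appendix A. Regularity of the toric slices

Here we show that the functions of section 3.2 define a slice.

**Behavior at infinity.** With $\xi=R+h$ and $\eta=R-h$, the multipole expansion and (3.2) give
$$
\begin{aligned}
|z_1|^2&=\xi\,(1+m_1/R+\dots),&\qquad p_1&=\xi\,(1-m_2/R+\dots),\\
|z_2|^2&=\eta\,(1+m_2/R+\dots),&\qquad p_2&=\eta\,(1-m_1/R+\dots),
\end{aligned}
$$
with constant $m_a$. This yields (S3).

Collapse each disc and each gap to a point, and let $T$ be the region cut off by a distant curve $p_1+p_2=\Lambda$. Then $T$ is a topological disc, and $p$ maps $\partial T$ homeomorphically onto the boundary of a triangle.

**Absence of critical points.** We adapt the Radó–Kneser–Choquet argument (see [18]). Take a nonzero combination $f=\alpha x_1+\beta x_2$ and its conjugate $q=\alpha p_2-\beta p_1$. Then $dq=r*df$ and $d(r^{-1}*dq)=0$.

The function $q$ has no local extremum inside $T$. At ordinary points this is the maximum principle. Near a circle,
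$$
q=q_0+\tfrac12r^2f_h+O(r^4),
$$
and $f_h$ changes sign along the circle, because $f$ is single–valued and not constant.

So every component of $\{q>c\}$ or $\{q<c\}$ reaches $\partial T$. Each of these sets meets $\partial T$ in a single arc, so both are connected. By the Jordan curve theorem, $q-c$ cannot have four sectors of alternating sign at an interior point of $T$, or three at a boundary point. This has two consequences.

First, $dq\ne0$ in $\Sigma$. Hence the Jacobian $\mathcal J=\partial(x_1,x_2)/\partial(h,r)$ cannot vanish. More precisely, $dx_1\wedge dx_2$ is nowhere zero, and it is positive by the behavior at infinity.

Second, $f_h$ and $f_{hh}$ cannot vanish together on a circle or inside a gap. If they did, $f$ would start with a Legendre harmonic of degree $l\ge3$, and $q-q_0$ would have $l$ alternating sectors. This is impossible on a gap, and it is impossible on a circle if $l\ge4$. If $l=3$ on a circle, then $f_h$ has the opposite sign elsewhere on that circle, which supplies a fourth sector.

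Thus the images of the circles and gaps in the $x$–plane have nonzero curvature. The map $p$ is open and has degree one, so it is a homeomorphism of the collapsed surface onto the quadrant.

By (3.2), the form $x_a\,dp_a$ is closed, and it has no periods on the circles. Its primitive $U^0$ has the Hessian metric $r\mathcal J(dh^2+dr^2)>0$, with determinant $r^{-2}$. So $U^0$ is convex. Its Legendre transform $F_0$ is scalar–flat by (3.3), and the droplets are the subdifferentials of $U^0$ at the collapsed points.

**Smoothness in $z$.** To the right of $I_1$, the ratio $p_2/r^2$ is a positive axisymmetric harmonic function in five dimensions. Its value on the axis is $\frac12\partial_hx_1$, so $\partial_hx_1>0$ there. Similarly, $\partial_hx_2<0$ to the left of $I_2$. Up to exchanging the indices, there are four kinds of boundary points. Below, $\ell$ is the affine function equal to $F_0$ on the adjacent droplet.

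1. On a circle or inside a gap, nonzero curvature makes $(h,r^2)$ smooth coordinates on the $x$–plane, and $p-n_i$ is $r^2$ times a nonzero smooth vector. So $F_0-\ell$ is $r^4$ times a positive smooth function, and the wall is strictly pseudoconvex.

2. Inside $I_2$, the pair $(x_1,|z_2|^2)$ is smoothly equivalent to $(h,r^2)$. The functions $p_1$ and $p_2/|z_2|^2>0$ are smooth, so $F_0$ is a smooth Kähler potential across $z_2=0$.

3. At an end $c$ of $I_2$ next to a gap, use $R_c\pm(h-c)$ as coordinates $\xi,\eta$, with the gap at $\xi=0$ and the rod at $\eta=0$. Then $r^2=\xi\eta$, and $|z_2|^2/\eta$ is smooth and positive. Also $\partial_\xi x_1\ne0$, so $(x_1,|z_2|^2)$ is smoothly equivalent to $(\xi,\eta)$. Both $p_1-n_{i,1}$ and $p_2/|z_2|^2$ are nonzero smooth multiples of $\xi$. Hence $F_0-\ell=\frac12v^2$ with $v$ a defining function. Finally, $\det F_{0,a\bar b}=r^2/|z_1z_2|^2$ vanishes exactly to first order, which is strict pseudoconvexity.

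4. If the two rods meet, then $|z_1|^2$ and $p_1$ are positive smooth multiples of $R+h$, and $|z_2|^2$ and $p_2$ are positive smooth multiples of $R-h$. So $F_0$ is a smooth Kähler potential at the origin.

This proves (S1) and (S2). The flux of $j$ is the integral of $r*dF_1=-2dh+dp_1-dp_2$. Since $p$ is constant on a wall, $N_i$ is twice the change of $h$ along it.

**The inequalities (3.4).** The harmonic function $F_1$ vanishes at infinity and tends to $-\infty$ on the walls. So $F_1\le0$, which is the first inequality.

For the second, put $\gamma=\log p_1+x_2-2\log r$. By (3.2), the form
$$
rp_1*d\gamma=r^2dx_2-p_1dp_1+2p_1dh
$$
is closed. It vanishes along $\partial\Sigma$, except on walls with $p_1>0$, where $\gamma\to+\infty$. Also $\gamma\to0$ at infinity. Integrating this form against $d\min(\gamma+\epsilon,0)$ shows that $\gamma\ge-\epsilon$ for every $\epsilon>0$. The third inequality follows by symmetry.

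## Appendix B. Every state occurs

Fix the boundary atoms. The construction defines a map $\Pi$ from configurations of $k$ labelled discs to $k$ labelled interior atoms $(n_i,N_i)$. Both spaces are manifolds of dimension $3k$, and the second is connected. The map is continuous, since the linear problems depend continuously on the discs.

It is also injective. By section 3.1 the state determines the slice, and hence the conformal structure of $\Sigma$, the function $r$, and the point $\zeta=0$. By Koebe's theorem, a conformal map between finitely connected circle domains is a Möbius transformation, and our normalizations make it the identity.

By invariance of domain, $\Pi$ is open. It remains to prove that it is proper. Take a sequence of configurations whose images converge. Let $L\ge1$ be the least radius for which $|\zeta|\le L$ contains the discs, and divide $\zeta,r,h,p,|z|^2,N_i$ by $L$. The constants below are uniform along the sequence.

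Extend $r$ by zero into the discs. Then $\mathrm{Im}\,\zeta-r$ is the Green potential of a positive measure on the circles, with mass $M=\frac12\sum_{i\le k}N_i$. Hence $|h-\zeta|\le M$ on the real axis. Outside a fixed region $R\le R_0$, which we take to contain $|\zeta|\le2$, the surface is the standard half–plane with two semi–infinite rods.

**Bounds on $p$ and $z$.** In the outer region, $q=p_1-(R+h)$ is bounded by $C$ on the axis. Let $A$ be the maximum of $|q|$ on $R=R_0$. The function
$$
b=R_c+R_{-c}-2R,\qquad c=2R_0,
$$
solves the same equation as $q$. It is nonnegative, is at least $2R_0$ on $R=R_0$, and decays at infinity. So $|q|\le C+Ab/(2R_0)$.

On a fixed larger arc this gives $0\le p_1\le C+A/2$, and the maximum principle extends the bound inside. Therefore $A\le C+A/2$, and $A$ is bounded.

Interior estimates now bound the normal derivative of $x_2-\log(R-h)$, which is conjugate to $q$, on $R=2R_0$. This function is harmonic and decays, so it is bounded there. Since $x_2$ is subharmonic, $|z_2|\le C$ for $R\le2R_0$. The same bounds hold with the indices exchanged.

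**Equicontinuity.** The pair $(p_1,x_2)$ is a coordinate system on $\Sigma$. By (3.2) and (3.4), the Dirichlet energy of $p_1$ in $R\le2R_0$ is
$$
\int dp_1\wedge*dp_1=\int r\,dp_1\,dx_2\le C\int e^{x_2/2}\,dp_1\,dx_2\le C,
$$
and similarly for $p_2$. Extend $p$ by constants into the discs. Its components obey the maximum principle and are uniformly Lipschitz on the real axis. By the Courant–Lebesgue lemma, they are equicontinuous on $|\zeta|\le\frac32$, up to the axis.

**The discs stay in a bounded set.** Suppose that $L\to\infty$. Then the rescaled atoms and weights tend to zero. So $r\to\mathrm{Im}\,\zeta$ in $L^1_{\rm loc}$, and $h\to\zeta$ on the real axis.

A subsequence of $p$ converges uniformly. By (3.4) its limit obeys $p_1\ge(\mathrm{Im}\,\zeta)^2/C$, and on the real axis it obeys $p_1+p_2=2|\zeta|$. The limit therefore has no zero on $|\zeta|=1$. But some disc touches this semicircle, and $p\to0$ on that disc. This is a contradiction.

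**The discs do not degenerate.** The atoms stay apart from each other and from the boundary of the quadrant. By equicontinuity, the discs stay apart from each other and from the real axis. An isolated disc of radius $\varrho$ has $N_i\le C/\log(1/\varrho)$, so the radii are bounded below. Thus $\Pi$ is proper, and hence onto.
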